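\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Maximizing convex combinations of the two largest eigenvalues of trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1(T)\ge\lambda_2(T)$ be the two largest adjacency eigenvalues of a tree $T$. Kumar, Mohar, Pragada and Zhan described the trees of large order $n$ that maximize $\alpha\lambda_1+(1-\alpha)\lambda_2$. We give a short proof of their result, based on the fact that three disjoint edges keep the third eigenvalue of a tree away from zero. The proof needs no eigenvector estimates, graph transformations or computer checks. For $\alpha\ge\frac12$ it works for every $n\ge5$.
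\end{abstract}

\section{Introduction}

All graphs are finite and simple. The eigenvalues of the adjacency matrix of a graph $G$ are written $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$, and $\nu(G)$ is the matching number of $G$. Let $\mathcal T(n)$ be the set of trees on $n$ vertices, where $n\ge5$ throughout. The \emph{double comet} $DC(k_1,k_2,\ell)$ consists of a path on $\ell$ vertices with $k_1\ge0$ leaves added at one end and $k_2\ge0$ at the other. Two double comets of order $n$ have a special role, the second only for even $n$:
\[
H=DC\left(\left\lceil\tfrac{n-3}2\right\rceil,\left\lfloor\tfrac{n-3}2\right\rfloor,3\right),
\qquad
D=DC\left(\tfrac{n-4}2,\tfrac{n-4}2,4\right).
\]

Lov\'asz and Pelik\'an \cite{LP} showed that the star has the largest $\lambda_1$ in $\mathcal T(n)$. The corresponding problem for $\lambda_2$ was solved by Neumaier \cite{Neu} and Hofmeister \cite{Hof}. More recent work concerns the two eigenvalues together. The maximum of $\lambda_1+\lambda_2$ over all graphs was studied in \cite{EMNA,KLMPT} and determined exactly in \cite{HW}, and the trees minimizing $\lambda_1-\lambda_2$ were shown in \cite{CCZ} to be double comets when $n\ge200$.

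Kumar, Mohar, Pragada and Zhan \cite{KMPZ} interpolated between the two classical problems by considering
\[
\Psi(T,\alpha)=\alpha\lambda_1(T)+(1-\alpha)\lambda_2(T),
\qquad
\Psi_n(\alpha)=\max_{T\in\mathcal T(n)}\Psi(T,\alpha).
\]
Call $T^*\in\mathcal T(n)$ an \emph{$\alpha$-maximizer} if $\Psi(T^*,\alpha)=\Psi_n(\alpha)$. Their description of these trees \cite[Theorems 1.4--1.6]{KMPZ} has three parts, and we reprove all three.

\begin{theorem}\label{thm:small}
Let $0<\alpha<\frac12$, let $T^*$ be an $\alpha$-maximizer, and put $\alpha_0=\frac{\sqrt5-1}{2\sqrt5}$.
\begin{enumerate}[$(i)$]
\item For odd $n$, we have $T^*=H$.
\item For even $n\ge12$, we have $T^*\in\{H,D\}$. Once $n$ is large enough in terms of $\alpha$, we have $T^*=D$ if $\alpha<\alpha_0$, and $T^*=H$ if $\alpha\ge\alpha_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:half}
For every $n\ge5$, the tree $H$ is the only maximizer of $\lambda_1+\lambda_2$ in $\mathcal T(n)$.
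\end{theorem}

For the remaining range, put
\[
t=\frac{\alpha^2}{\alpha^2+(1-\alpha)^2},\qquad c_2=2n-3,\qquad c_3=4.
\]

\begin{theorem}\label{thm:large}
Let $\frac12<\alpha<1$ and $n\ge5$. Every $\alpha$-maximizer has the form $DC(k,n-\ell-k,\ell)$ with $\ell\in\{2,3\}$ and $k\in\{\lfloor\kappa_\ell\rfloor,\lceil\kappa_\ell\rceil\}$, where
\[
\kappa_\ell=\frac{n-\ell+\sqrt{\max\{0,\ (2t-1)^2(n-1)^2-c_\ell\}}}{2}.
\]
\end{theorem}

In \cite{KMPZ}, Theorem \ref{thm:large} is proved for $n$ sufficiently large in terms of $\alpha$. For such $n$ the expression under the root is positive, and our $\kappa_2,\kappa_3$ agree with theirs. We also recover their limit formula \cite[Theorem 1.7]{KMPZ}.

\begin{theorem}\label{thm:limit}
As $n\to\infty$, the ratio $\Psi_n(\alpha)/\sqrt{n-1}$ tends to $\sqrt{1/2}$ for $0\le\alpha\le\frac12$, and to $\sqrt{\alpha^2+(1-\alpha)^2}$ for $\frac12\le\alpha\le1$.
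\end{theorem}

Most of the work in \cite{KMPZ} goes into Theorem \ref{thm:large}. Its proof there is a chain of fourteen claims, which estimate degrees and eigenvector entries and then apply several tree transformations. We replace that chain by one observation. View a tree as the point $(\lambda_1,\lambda_2)$ in the plane. The trees with $\nu\le2$ are double comets, and they lie, closely spaced, on the circle $\lambda_1^2+\lambda_2^2=n-1$. Every other tree satisfies $\lambda_1^2+\lambda_2^2<n-1-\frac3{16}$, as a look at four forests on six vertices shows. Such a point is too far inside the circle to be optimal. The same bound proves Theorem \ref{thm:half} without the computer search used in \cite{KMPZ}.

The elementary computations follow \cite{KMPZ} and are included for completeness. These are the spectra of the double comets, the use of the function $g$ in Lemma \ref{lem:g}, and the comparison of $H$ with $D$. A deficit in $\lambda_1^2+\lambda_2^2$ also appears in \cite[Claim 4.13]{KMPZ}, where it excludes the family $DC(k_1,k_2,4)$ at the end of the structural analysis. The new point is that a uniform deficit is available from the start, for all trees with $\nu\ge3$.

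Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:small} and \ref{thm:half} are proved in Section \ref{sec:small}, Theorem \ref{thm:large} in Section \ref{sec:large}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}. Section \ref{sec:end} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

Put $m=n-1$, and write $\Phi(G,x)$ for the characteristic polynomial of $G$. We use three textbook facts, for which see \cite{CRS}.

First, the spectrum of a tree $T$ is symmetric about zero, and the squares of its eigenvalues add up to $2|E(T)|$. Hence
\begin{equation}\label{eq:trace}
\sum_{\lambda_i(T)>0}\lambda_i(T)^2=|E(T)|.
\end{equation}
Second, eigenvalues \emph{interlace}: $\lambda_i(G)\ge\lambda_i(F)$ for every induced subgraph $F$ of $G$, and $\lambda_2(G)\le\lambda_1(G-v)$ for every vertex $v$. Third, for an edge $ab$ of a tree,
\begin{equation}\label{eq:edge}
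\Phi(T,x)=\Phi(T-ab,x)-\Phi(T-a-b,x).
\end{equation}

We begin with the trees of small matching number.

\begin{proposition}\label{prop:two}
Let $T\in\mathcal T(n)$. Then $\nu(T)\le2$ if and only if $T=DC(k_1,k_2,\ell)$ with $\ell\in\{2,3\}$. In that case
\begin{equation}\label{eq:two}
\lambda_1(T)^2+\lambda_2(T)^2=m,
\qquad
\lambda_2(T)^2=\frac{m-\sqrt{(k_1-k_2)^2+c_\ell}}2 .
\end{equation}
Among these trees, $H$ alone has the largest $\lambda_2$.
\end{proposition}

\begin{proof}
By K\"onig's theorem, $\nu(T)\le2$ if and only if some two vertices meet every edge. In a tree, two such vertices are adjacent or have exactly one common neighbour, and all remaining vertices are leaves. This proves the first statement. From \eqref{eq:edge} and $\Phi(K_{1,k},x)=x^{k-1}(x^2-k)$ we obtain
\begin{equation}\label{eq:quartic}
\Phi(T,x)=x^{n-4}(x^4-mx^2+p),\qquad
p=\begin{cases}k_1k_2&\text{if }\ell=2,\\ k_1k_2+k_1+k_2&\text{if }\ell=3.\end{cases}
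\end{equation}
Since $m^2-4p=(k_1-k_2)^2+c_\ell$, we get \eqref{eq:two}. For $H$ this discriminant equals $4$ when $n$ is odd and $5$ when $n$ is even. For every other tree in the two families it is at least $7$.
\end{proof}

The next lemma is the key to the proof. Its six-vertex case is an instance of Godsil's bound \cite{God} on the least positive eigenvalue of a tree with a perfect matching, but here it is quicker to list the possibilities.

\begin{lemma}\label{lem:gap}
If $T\in\mathcal T(n)$ and $\nu(T)\ge3$, then
\[
\lambda_2(T)\ge1\qquad\text{and}\qquad \lambda_1(T)^2+\lambda_2(T)^2<m-\tfrac3{16}.
\]
\end{lemma}

\begin{proof}
The ends of three disjoint edges induce a forest $F$ on six vertices with a perfect matching. Apart from the matching, $F$ has at most two edges, so it is one of the four forests below. The \emph{comb} is $P_3$ with one leaf added at each vertex.
\[
\renewcommand{\arraystretch}{1.25}
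\begin{array}{c|c|ccc}
F&\Phi(F,x)&\lambda_1&\lambda_2&\lambda_3\\ \hline
3K_2&(x^2-1)^3&1&1&1\\
P_4\cup K_2&(x^2-1)(x^4-3x^2+1)&1.618\ldots&1&0.618\ldots\\
\text{comb}&(x^2-1)(x^4-4x^2+1)&1.931\ldots&1&0.517\ldots\\
P_6&x^6-5x^4+6x^2-1&1.801\ldots&1.246\ldots&0.445\ldots
\end{array}
\]
(The last row is $2\cos\frac{i\pi}7$ for $i=1,2,3$.) Interlacing gives $\lambda_2(T)\ge1$ and $\lambda_3(T)>0.44$. Thus $\lambda_3(T)^2>\frac3{16}$, and \eqref{eq:trace} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:g}
Let $0<\alpha<1$ and $g(y)=\alpha\sqrt{m-y}+(1-\alpha)\sqrt y$. Then $g$ is strictly increasing on $[0,(1-t)m]$ and strictly decreasing on $[(1-t)m,m]$. Every $T\in\mathcal T(n)$ satisfies
\[
\Psi(T,\alpha)\le g\big(\lambda_2(T)^2\big),
\]
with equality if and only if $\nu(T)\le2$.
\end{lemma}

\begin{proof}
The function $g$ is strictly concave, and its derivative vanishes at $(1-t)m$. The rest follows from Proposition \ref{prop:two} and Lemma \ref{lem:gap}.
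\end{proof}

\section{The maximizers for $0<\alpha\le\frac12$}\label{sec:small}

In this range $t\le\frac12$, so $g$ is strictly increasing on $[0,\frac m2]$. Lemma \ref{lem:g} and the last statement of Proposition \ref{prop:two} therefore give
\begin{equation}\label{eq:below}
\Psi(T,\alpha)<\Psi(H,\alpha)\qquad\text{whenever } T\ne H\text{ and }\lambda_2(T)\le\lambda_2(H).
\end{equation}

It remains to find the trees with $\lambda_2(T)>\lambda_2(H)$. The answer also follows from \cite{Neu,Hof} and \cite[Proposition 3.1]{KMPZ}. We obtain it directly, by the standard device of deleting a centroid and interlacing.

\begin{proposition}\label{prop:above}
Suppose that $T\in\mathcal T(n)$ and $\lambda_2(T)>\lambda_2(H)$. Then $n$ is even. If also $n\ge12$, then $T=D$.
\end{proposition}

\begin{proof}
A tree with fewer than $\frac n2$ vertices has at most $\lfloor\frac{n-3}2\rfloor\le\lambda_2(H)^2$ edges. By \eqref{eq:trace}, its largest eigenvalue is at most $\lambda_2(H)$. So interlacing shows that, for each vertex $v$, some component of $T-v$ has at least $\frac n2$ vertices. By Jordan's centroid theorem \cite{Jor}, a tree with this property has an edge $ab$ whose removal leaves two trees $T_a\ni a$ and $T_b\ni b$ of order $\frac n2$. In particular, $n$ is even.

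Now let $n\ge12$, so that each half has $r=\frac{n-2}2\ge5$ edges. All components of $T-a$ other than $T_b$ have fewer than $\frac n2$ vertices. Hence
\[
\lambda_1(T_b)^2\ge\lambda_2(T)^2>\lambda_2(H)^2=r-\tfrac{\sqrt5-1}2>r-\tfrac23 .
\]
Then $y=\lambda_2(T_b)^2$ is less than $\frac23$ by \eqref{eq:trace}, and $\nu(T_b)\le2$ by Lemma \ref{lem:gap}. The coefficient $p$ in \eqref{eq:quartic}, taken for $T_b$, satisfies
\[
p=y(r-y)<\tfrac23\left(r-\tfrac23\right)<r-2 .
\]
But $p\ge r-2$ unless $\ell=2$ and $k_1k_2=0$. So $T_b$ is a star, and by symmetry so is $T_a$. If $a$ or $b$ were the centre of its star, the two centres would meet every edge of $T$. Proposition \ref{prop:two} would then give $\lambda_2(T)\le\lambda_2(H)$. Hence $a$ and $b$ are leaves of their stars, which means that $T=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By \eqref{eq:below} and Proposition \ref{prop:above}, we have $T^*=H$ for odd $n$, and $T^*\in\{H,D\}$ for even $n\ge12$. To compare $H$ and $D$, put $r=\frac{n-2}2$ and $\rho=\sqrt r$. By \eqref{eq:two}, the two largest eigenvalues of $H$ are
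\[
\sqrt{r+\tfrac{1\pm\sqrt5}2}=\rho+\frac{1\pm\sqrt5}{4\rho}+O(\rho^{-3}).
\]
Applying \eqref{eq:edge} to the middle edge $ab$ of $D$ gives
\[
\Phi(D,x)=x^{n-6}\big(x^2(x^2-r)^2-(x^2-r+1)^2\big).
\]
Since $D-a=K_{1,r}\cup K_{1,r-1}$, interlacing gives $\lambda_1(D)\ge\rho\ge\lambda_2(D)\ge\sqrt{r-1}>1$. Therefore $x=\lambda_1(D)$ and $x=\lambda_2(D)$ satisfy
\[
(x-\varepsilon)(x^2-r)=\varepsilon
\]
with $\varepsilon=1$ and $\varepsilon=-1$, respectively. This equation first shows that $x-\rho=O(\rho^{-2})$, and then that $x=\rho+\frac{\varepsilon}{2\rho^2}+O(\rho^{-3})$. Altogether,
\[
\Psi(H,\alpha)-\Psi(D,\alpha)=\frac{\sqrt5\,(\alpha-\alpha_0)}{2\rho}+\frac{1-2\alpha}{2\rho^2}+O(\rho^{-3}).
\]
For large $n$ this is negative if $\alpha<\alpha_0$, and positive if $\alpha_0\le\alpha<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $T\ne H$. If $\nu(T)\le2$, then $\lambda_2(T)\le\lambda_2(H)$ and \eqref{eq:below} applies. So let $\nu(T)\ge3$, which forces $n\ge6$. By Lemma \ref{lem:gap} and \eqref{eq:two},
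\[
\big(\lambda_1(T)+\lambda_2(T)\big)^2<2m-\tfrac38,
\qquad
\big(\lambda_1(H)+\lambda_2(H)\big)^2=m+\sqrt{m^2-s},
\]
where $s=4$ for even $m$ and $s=5$ for odd $m$. For $m\ge6$ we have $s\le\frac{3m}4-\frac9{64}$, that is, $\sqrt{m^2-s}\ge m-\frac38$. This settles $n\ge7$. If $n=6$, then $T$ is the comb or $P_6$, and the table in Lemma \ref{lem:gap} gives
\[
\lambda_1(T)+\lambda_2(T)<3.05<\sqrt{5+\sqrt{20}}=\lambda_1(H)+\lambda_2(H).\qedhere
\]
\end{proof}

\section{The maximizers for $\frac12<\alpha<1$}\label{sec:large}

\subsection{Chords between double comets}

Let $h=\lfloor\frac{n-3}2\rfloor$. For $0\le j\le h$, put $H_j=DC(n-3-j,j,3)$, so that $H_h=H$. By \eqref{eq:two}, the point $Q_j=(\lambda_1(H_j),\lambda_2(H_j))$ equals $(\sqrt{m-y_j},\sqrt{y_j})$, where
\begin{equation}\label{eq:y}
y_j=\frac{m-\sqrt{(m-2-2j)^2+4}}2 .
\end{equation}

\begin{lemma}\label{lem:chord}
Let $T\in\mathcal T(n)$ satisfy $\nu(T)\ge3$ and $\lambda_2(T)\le\lambda_2(H)$. Then for each $\alpha\in(0,1)$ there is a $j$ with $\Psi(H_j,\alpha)>\Psi(T,\alpha)$.
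\end{lemma}

\begin{proof}
Here $m\ge5$, so $m-2<\sqrt{(m-2)^2+4}<m-1$, and thus $\frac12<y_0<1$. The derivative of $\sqrt{d^2+4}$ lies in $(0,1)$ for $d>0$, so $0<y_{j+1}-y_j<1$ for $0\le j<h$. We also have $m-y_j>\frac m2\ge\frac52$. The inequality $(\sqrt u-\sqrt v)^2\le\frac{(u-v)^2}{4\min\{u,v\}}$, applied to each coordinate, now gives
\[
\|Q_{j+1}-Q_j\|^2<\tfrac1{10}+\tfrac12=\tfrac35 .
\]
By Lemma \ref{lem:gap} and the hypothesis, $y_0<1\le\lambda_2(T)^2\le y_h$. So there are $j<h$ and $\theta\in[0,1]$ for which the point $(z_1,z_2)=(1-\theta)Q_j+\theta Q_{j+1}$ has $z_2=\lambda_2(T)$. Using Lemma \ref{lem:gap} again,
\[
z_1^2+z_2^2=m-\theta(1-\theta)\|Q_{j+1}-Q_j\|^2>m-\tfrac3{20}>\lambda_1(T)^2+\lambda_2(T)^2 .
\]
Hence $z_1>\lambda_1(T)$, and
\[
\Psi(T,\alpha)<\alpha z_1+(1-\alpha)z_2=(1-\theta)\Psi(H_j,\alpha)+\theta\,\Psi(H_{j+1},\alpha).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

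Let $T^*$ be an $\alpha$-maximizer, and suppose that $\nu(T^*)\ge3$. Lemma \ref{lem:chord} forces $\lambda_2(T^*)>\lambda_2(H)$. Since $\lambda_1(T^*)+\lambda_2(T^*)<\lambda_1(H)+\lambda_2(H)$ by Theorem \ref{thm:half}, we also get $\lambda_1(T^*)<\lambda_1(H)$. The identity
\[
\alpha\lambda_1+(1-\alpha)\lambda_2=(2\alpha-1)\lambda_1+(1-\alpha)(\lambda_1+\lambda_2)
\]
then gives $\Psi(T^*,\alpha)<\Psi(H,\alpha)$, a contradiction.

So $\nu(T^*)\le2$. By Proposition \ref{prop:two}, $T^*=DC(k,n-\ell-k,\ell)$ with $\ell\in\{2,3\}$ and $k$ in the interval $I=[\frac{n-\ell}2,\,n-\ell]$. For real $x\in I$, set
\[
y(x)=\frac{m-\sqrt{(2x-n+\ell)^2+c_\ell}}2 .
\]
For integers $x\in I$, Lemma \ref{lem:g} gives $\Psi(DC(x,n-\ell-x,\ell),\alpha)=g(y(x))$. The function $y(x)$ is strictly decreasing, and $y(x)\le(1-t)m$ holds exactly when $x\ge\kappa_\ell$. By Lemma \ref{lem:g}, $g(y(x))$ is therefore strictly increasing for $x\le\kappa_\ell$ and strictly decreasing for $x\ge\kappa_\ell$.

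Note that $\frac{n-\ell}2\le\kappa_\ell<n-\ell+1$. If $k\ge\kappa_\ell+1$, then $k-1$ lies in $I$ and gives a larger value than $k$. If $k\le\kappa_\ell-1$, the same is true of $k+1$. Hence $|k-\kappa_\ell|<1$, that is, $k\in\{\lfloor\kappa_\ell\rfloor,\lceil\kappa_\ell\rceil\}$. \qed

\section{The limit of $\Psi_n(\alpha)/\sqrt{n-1}$}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{eq:trace} and the Cauchy--Schwarz inequality, every $T\in\mathcal T(n)$ satisfies $\Psi(T,\alpha)\le\sqrt{(\alpha^2+(1-\alpha)^2)m}$. For $\alpha\le\frac12$ it also satisfies $\Psi(T,\alpha)\le\Psi(T,\frac12)\le\sqrt{m/2}$.

For the lower bounds, choose $j\le h$ with $j/n\to\tau\in[0,\frac12]$. By \eqref{eq:y} we have $y_j/m\to\tau$, so
\[
\frac{\Psi(H_j,\alpha)}{\sqrt m}\to\alpha\sqrt{1-\tau}+(1-\alpha)\sqrt\tau .
\]
Taking $\tau=\frac12$ when $\alpha\le\frac12$, and $\tau=1-t$ when $\alpha\ge\frac12$, matches the upper bounds.
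\end{proof}

\section{Concluding remarks}\label{sec:end}

Our method concerns maxima only. The paper \cite{KMPZ} also contains a separate result on the minimum, namely that the path minimizes $\lambda_1+\lambda_2$ in $\mathcal T(n)$ for $n\ge16$, which we have not reproved. For large $n$, Sun, Guo, Ge and Das \cite{SGGD} extended that result to connected graphs and to the sum of the $k$ largest eigenvalues.

The argument of Lemma \ref{lem:gap} is not tied to two eigenvalues. Only finitely many forests on $2k+2$ vertices have a perfect matching, and each has $k+1$ positive eigenvalues. So there is a $\delta_k>0$ such that $\lambda_1^2+\dots+\lambda_k^2\le n-1-\delta_k$ for all trees with $\nu>k$. This suggests the following question.

\begin{problem}
Let $k\ge3$ and $a_1\ge\dots\ge a_k>0$. For large $n$, must every tree that maximizes $a_1\lambda_1+\dots+a_k\lambda_k$ in $\mathcal T(n)$ have matching number $k$?
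\end{problem}

\end{document}
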